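# Tying the Echoes of the Electroweak Phase Transition to Colliders for an Arbitrary Higgs Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the joint gravitational wave (GW) and collider analysis of the electroweak phase transition from the dimension-6 model to every smooth Higgs potential, with higher operators of any sign. The truncation is replaced by tree-level unitarity of scalar contact amplitudes up to an energy $E$, over the field range that the transition crosses. We prove that the trilinear coupling shift $\delta_h$ differs by at most $(4.94~{\rm TeV}/E)^4$ from the value that the dimension-6 model infers from the nucleation temperature $T_*$. For $T_*\le71$ GeV, a dimension-8 fit to the temperature and the strength has an error of at most $(4.52~{\rm TeV}/E)^6$, and this fit is unique. With the leading thermal corrections, a collider limit $|\delta_h|\le0.25$ permits a first-order transition only if $E<6.8$ TeV, and one with $T_*\le71$ GeV only if $E<5.2$ TeV.

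*Introduction.—* A strong first-order electroweak phase transition (EWPT) provides the departure from equilibrium needed for baryogenesis, and it can leave GWs in the band of space interferometers. Its simplest realization adds $(\phi^\dagger\phi)^3$ to the standard model (SM) [1]. Huang, Wan, Wang, Cai and Zhang [2] showed that this model pairs each GW spectrum with a shift of the $hZ$ cross section at the Circular Electron Positron Collider (CEPC). They left open the effect of higher operators.

The dimension-6 calculation has since been refined by studies of percolation [3], dimensional reduction [4] and parameter reconstruction [5]. Work beyond dimension 6 has treated particular potentials. These include the dimension-8 model [6], the dimension-10 model, in which the trilinear coupling need not be enhanced [7], and logarithmic and exponential forms [8]. Separately, multiparticle unitarity is known to bound the scale behind a given operator or coupling shift [9–11]. Closest to our subject, Abu-Ajamieh and Okada [12] studied transitions driven by $h^3$ and $h^4$ deformations and quoted unitarity scales of 4–11 TeV, neglecting all higher self-couplings. To our knowledge, no bound is known on how far an unspecified tower of operators can move the GW–collider relation.

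In this Letter we derive such bounds. The eight-scalar amplitude controls the entire remainder of the potential beyond dimension 6, and the ten-scalar amplitude controls the remainder beyond dimension 8. Comparison arguments carry this control to the tunneling action without expanding in the remainder. Every number we derive is an evaluation of a closed formula.

*A general effective theory of the EWPT and Collider signals.—* Write $\phi^\dagger\phi=\varphi^2/2$ in terms of four real, canonically normalized fields, and set
$$h=|\varphi|,\qquad x=h^2/v^2,\qquad y=1-x .$$
Primes denote $y$ derivatives. Any potential that is smooth on $0\le x\le1$ and reproduces $v=246$ GeV and $m_h=125$ GeV has the form
$$U=U_0\,u,\qquad u=y^2-\tfrac12\delta_h y^3+R(y),\qquad U_0=\frac{m_h^2v^2}{8},\tag{1}$$
with $R=O(y^4)$. The trilinear coupling is $1+\delta_h$ times its SM value. The model of Ref. [2] has $R=0$ and $\delta_h=2\kappa v^4/(m_h^2\Lambda^2)$. We do not assume that the Taylor series of $R$ converges.

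At one loop the $hZ$ cross section at 240 GeV is insensitive to $R$ and shifts by $\delta_{\sigma_{hZ}}\simeq1.6\%\,\delta_h$ [2,13]. A precision of $0.4\%$ thus corresponds to $|\delta_h|=0.25$.

To constrain $R$ we use the unitarity criterion of Chang and Luty [9], which keeps the leading power of $E$. At that order the $n\to n$ amplitude is the contact vertex, and the phase space volume is
$$\Pi_n=\frac{(E/4\pi)^{2n-4}}{8\pi\,(n-1)!\,(n-2)!}.$$
A real homogeneous polynomial $P(\varphi)$ of degree $n$ labels an $s$-wave state. Its squared flavor norm, including Bose factors, is $P(\partial)P$. The criterion reads
$$\Pi_n\,\big|P(\partial)^2U\big|\le P(\partial)P .\tag{2}$$
For $n=2$ this is the usual $|{\rm Re}\,a_0|\le1/2$.

A theory used to compute the EWPT must be valid in both phases and between them. We therefore impose Eq. (2) in every background $0\le h\le v$, borrowing the background-dependent cutoff of Ref. [14]. A version that uses only the physical vacuum is given later.

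Let $\Delta$ be the Laplacian in $\varphi$, so that $\Delta h^{2k}=4k(k+1)h^{2k-2}$. For $n=4$ choose $P=h^4$. For $n=3,5$ choose $P=\varphi_a h^{n-1}$ and sum over $a$. Equation (2) gives
$$|\Delta^nU|\le N_n/\Pi_n,\qquad (N_3,N_4,N_5)=(48,\,192,\,1536).$$
On functions of $x$ one has $\Delta=4\mathcal D/v^2$, with $\mathcal D=x\partial_x^2+2\partial_x$. Acting on monomials verifies the operator identity $\mathcal D^n=x^{-1}\partial_x^n\,x^{n+1}\partial_x^n$. Integrating it $n$ times from the origin yields
$$\partial_x^nu(x)=\int_0^1\frac{s(1-s)^{n-1}}{(n-1)!}\,(\mathcal D^nu)(sx)\,ds .$$
The weight is positive and has total $1/(n+1)!$. Hence, throughout $[0,1]$,
$$\frac{|u^{(n)}|}{n!}\le a_n\equiv\frac{N_nv^{2n}}{4^n\,n!\,(n+1)!\,U_0\Pi_n}.\tag{3}$$
With $\xi=4\pi v/E$, the constants are
$$a_3=\frac{2\pi v^2}{3m_h^2}\,\xi^2,\qquad a_4=\frac{\pi v^2}{5m_h^2}\,\xi^4,\qquad a_5=\frac{4\pi v^2}{25m_h^2}\,\xi^6 .$$
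The dimension-6 model saturates the $n=3$ bound at $E\simeq12~{\rm TeV}/\sqrt{|\delta_h|}$. It obeys the $n=4,5$ bounds at every $E$, and these are the two we shall use.

At finite temperature we take
$$V(h,T)=U_0\,(u+\tau\,\mathcal Du)+F(h,T),\qquad \tau=\frac{T^2}{6v^2},\tag{4}$$
and subtract a constant so that $V(0,T)=0$. The term proportional to $\tau$ is the scalar thermal loop $T^2\Delta U/24$. It contains the scalar thermal mass of Ref. [2] and the $h^4T^2$ term of Ref. [15].

The function $F$ collects everything common to the potentials being compared, such as gauge and top loops with any resummation and the effect of the CP-violating top operator of Ref. [2]. We leave it unspecified for now. The two comparison results below also hold with $\tau$ set to zero, which corresponds to absorbing the scalar loops of a reference model into $F$.

Differentiating Eq. (4) gives
$$V_x=F_x-U_0\,Lu',\qquad Lf\equiv f+\tau\,(xf''-3f').\tag{5}$$
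We restrict to $\tau\le1/16$, that is $T\le150$ GeV, unless stated otherwise. The polynomials
$$p_2\equiv Ly^2=y^2-8\tau y+2\tau,\qquad p_3\equiv Ly^3=y^3-15\tau y^2+6\tau y$$
are then positive for $y>0$. We claim that
$$|LR'|\le4a_4\,p_2 .\tag{6}$$

To see this, use Taylor's formula to write
$$LR'=\int_0^y k(s)\,R''''(y-s)\,ds,\qquad k=\tfrac12s^2-3\tau s+\tau x .$$
The integral of $k$ is $p_3/6$. Its negative part vanishes unless $x<9\tau/2$, and it integrates to at most $18\tau^3$. Since $|R''''|\le24a_4$, it suffices to show that $p_2-p_3\ge0$ everywhere and that $p_2-p_3\ge216\tau^3$ for $x\le9/32$. Using $1\ge16\tau$,
$$p_2-p_3=x(1-x)^2+\tau(3-16x+15x^2)\ \ge\ \tau\,(3-17x^2+16x^3).$$
The last cubic is smallest at $x=17/24$, where it exceeds $0.15$. For $x\le9/32$ it exceeds $1.6$, which is larger than $216\tau^2$. This proves Eq. (6).

Let $V^{(d)}$ be the thermal potential of the dimension-6 model with trilinear shift $d$. By Eq. (5),
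$$\partial_x\big(V-V^{(d)}\big)=U_0\big[\tfrac32(\delta_h-d)\,p_2-LR'\big].$$
Integrating from the origin and applying Eq. (6), we obtain
$$V^{(\delta_h-\varepsilon)}\le V\le V^{(\delta_h+\varepsilon)},\qquad \varepsilon=\frac83a_4=\frac{8\pi v^2}{15m_h^2}\Big(\frac{4\pi v}{E}\Big)^4 .\tag{7}$$
Every admissible potential thus lies between two dimension-6 potentials. Note also that $V^{(d)}$ increases strictly with $d$ at each $h>0$.

*GW signals of the EWPT.—* We consider a transition from the origin to the lowest minimum of $V$, located at $x=z\le1$. The pressure difference is $\Delta p=-V(z)$. By the theorem of Coleman, Glaser and Martin [16], when the origin is metastable the least bounce action is
$$S_3=\min_{\mathcal V<0}\frac{2\,\mathcal T^{3/2}}{\sqrt{-27\,\mathcal V}},\qquad \mathcal T=\tfrac12\!\int\! d^3r\,(\nabla h)^2,\quad \mathcal V=\!\int\! d^3r\,V,\tag{8}$$
and the minimum is attained by the radial bounce. Cutting a profile off at $x=z$ raises neither $\mathcal T$ nor $\mathcal V$, so only $0\le x\le z$ matters. Equation (8) shows that lowering the potential lowers $S_3$, and does so strictly if the potential is strictly lowered on the bounce.

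Nucleation occurs when $S_3(T_*)/T_*=B$, where $B\simeq140$ may be any fixed function of $T_*$. For a given wall velocity, the GW spectrum depends on $T_*$ and on
$$\alpha=\frac{\Delta p+\sigma(z)}{\rho_{\rm rad}},\qquad \frac{\beta}{H_*}=T\frac{d}{dT}\frac{S_3}{T}\Big|_{T_*}.\tag{9}$$
Here $\sigma=T\partial_TV$ in the latent heat convention of Ref. [2], and $\sigma=T\partial_TV/4$ in the trace convention.

**(I) Matching the temperature.** *Suppose that the dimension-6 model with shift $\delta_{\rm GW}$ nucleates at the same $T_*\le150$ GeV as the true potential. Then, for any $F$,*
$$|\delta_h-\delta_{\rm GW}|\le\varepsilon<(4.94~{\rm TeV}/E)^4 .\tag{10}$$

Indeed, if $\delta_{\rm GW}>\delta_h+\varepsilon$, Eq. (7) gives $V^{(\delta_{\rm GW})}>V$ for all $0<h\le v$. The two actions at $T_*$ would then differ, although both equal $BT_*$. The case $\delta_{\rm GW}<\delta_h-\varepsilon$ is excluded in the same way.

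The constant is close to the best that this channel allows. The remainder $R=-a_4y^4$ saturates the bound on $\Delta^4U$. For $\tau=0$ it gives $V\ge V^{(\delta_h+2a_4)}$, because $1-y^4\ge1-y^3$. Hence $\delta_{\rm GW}-\delta_h\ge3\varepsilon/4$, and the scale in Eq. (10) cannot be lowered by more than 7% without using other channels.

**(II) Matching the temperature and the strength.** *Let two potentials obey the $n=5$ bound up to energies $E_1$ and $E_2$, and put $A=a_5(E_1)+a_5(E_2)$. A potential that stops at dimension 8 contributes zero to $A$. Suppose that they have the same $T_*\le71$ GeV and the same $\alpha$, where Eq. (9) is evaluated with a common nondecreasing function $\sigma(z)$. Then*
$$|\delta_{h,1}-\delta_{h,2}|\le5A,\qquad 5a_5(E)<(4.52~{\rm TeV}/E)^6 .\tag{11}$$
*If both potentials stop at dimension 8, they are identical. For $\tau=0$ the bound improves to $10A/3$ and holds at any $T_*$.*

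Monotonicity of $\sigma$ says that the entropy falls as particles gain mass. The function $\sigma$ is exactly common when $\tau=0$, and also when the strength is measured by $\Delta p$ alone. Otherwise, using a common $\sigma$ neglects the difference between the two scalar-loop entropies in $\alpha$. The scalar loop is kept in full in $S_3$ and $\Delta p$.

We first show that $D=V_1-V_2$, taken at $T_*$, has at least two stationary points in $0<x<1$. Suppose it has at most one. Since $D(0)=0$, we can label the potentials so that $D>0$ on some interval $(0,x_1)$. Either $x_1=1$, or $D(x_1)=0$ and $D$ decreases strictly beyond $x_1$. There are two cases.

(a) Suppose $\Delta p_1\le\Delta p_2$. Then $V_2(z_2)\le V_1(z_1)\le V_1(z_2)$, so $D(z_2)\ge0$ and $z_2\le x_1$. Consequently $V_2(\min\{x,z_2\})\le V_1(x)$ for all $x$, strictly for $0<x<z_2$. Cutting the first bounce off at $z_2$ and inserting it in Eq. (8) gives $S_{3,2}<S_{3,1}$. This contradicts the equality of $T_*$.

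(b) Suppose $\Delta p_1>\Delta p_2$. Then $V_1(z_1)<V_2(z_2)\le V_2(z_1)$, so $z_1>x_1$. Minimality of $z_1$ and $z_2$ gives $D(z_1)\le D(z_2)$, which forces $z_2\le z_1$. Hence $\alpha_1>\alpha_2$, again a contradiction.

Next we turn the two stationary points into a bound. Write
$$g=u_1'-u_2'=b_2y^2+b_3y^3+r,\qquad b_2=-\tfrac32(\delta_{h,1}-\delta_{h,2}),$$
where $r=O(y^4)$ and $|r''''|\le120A$. Because $D_x=-U_0Lg$, the ratio $Lg/p_3$ has two zeros. By Rolle's theorem there is a $y\in(0,1)$ at which
$$b_2W=p_3(Lr)'-p_3'\,Lr=\int_0^1K(w)\,r''''(y-yw)\,dw .\tag{12}$$
With $Q=1-5y+10y^2\ge3/8$, the Wronskian is
$$W=p_2p_3'-p_2'p_3=y^4-16\tau y^3+12\tau^2Q .$$
Taylor's formula for $r$ gives the kernel
$$K=y^2(1-w)\Big\{\tfrac16p_3'\,y^2w^2+\tau y^2\big[x(1-2w)-4yw\big]+\tau^2\big[3(1-w)\,x\,(2-5y)+6wQ\big]\Big\}.$$
We integrate the absolute value of each term, using $p_3'\ge0$ and $\int_0^1(1-w)|1-2w|\,dw=1/4$:
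$$24\!\int_0^1\!|K|\,dw\le N\equiv y^6+8\tau y^4+24\tau^2y^2J,\qquad J=Q+x\,|2-5y| .$$
Equation (12) therefore implies $|\delta_{h,1}-\delta_{h,2}|\le\frac{10}{3}A\,N/W$ whenever $W>0$. At $\tau=0$ one has $N/W=y^2\le1$. It remains to show that $N\le3W/2$ for $\tau\le1/72$, which covers $T_*\le71$ GeV.

For $y\ge2/5$, one has $J=5y^2+2y-1\le6y^2$. Thus
$$N/y^4\le y^2+\tfrac5{36},\qquad W/y^4\ge1-\tfrac{2}{9y}.$$
The required inequality is $y^2+\frac{5}{36}+\frac1{3y}\le\frac32$. It holds at $y=2/5$ and at $y=1$, and hence between them by convexity.

For $y\le2/5$, the function $y^2J=3y^2-12y^3+15y^4$ increases to $0.096$. Also $16\tau y^3\le\frac45y^4+13500\tau^4$, with equality at $y=15\tau$. Therefore
$$N\le0.28\,y^4+2.4\,\tau^2,\qquad W\ge0.2\,y^4+1.8\,\tau^2,$$
and again $N\le3W/2$. This proves Eq. (11). If $A=0$, then $r=0$ and $b_2=0$. Since $Lg=b_3p_3$ has a zero, $b_3=0$ as well, which completes the proof of (II).

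*Results and Discussions.—* Results (I) and (II) attach a truncation error to the correlation found in Ref. [2]. For $E=8$ TeV, a dimension-6 fit to $T_*$ predicts $\delta_{\sigma_{hZ}}$ to within $0.24\%$. A dimension-8 fit to $T_*$ and $\alpha$, under the conditions of (II), predicts it to within $0.06\%$. Both errors are below the CEPC precision of $0.4\%$, whatever the omitted operators are.

For explicit limits we now adopt the gauge and top contribution used in Ref. [2],
$$F=\frac{2m_W^2+m_Z^2+2m_t^2}{8v^2}\,T^2h^2\simeq31\,U_0\,\tau x ,\tag{13}$$
with $m_t=172.5$ GeV.

At nucleation the origin is metastable, so $V_x(0,T_*)>0$. Equations (5) and (6) at $y=1$ then give
$$\delta_h+\varepsilon>\frac{2\,(2-37\tau_*)}{3\,(1-6\tau_*)} .\tag{14}$$
This uses Eq. (13) only as an upper bound on the curvature of $F$ at the origin. It therefore survives the full one-loop SM gauge and top corrections. The daisy terms lower that curvature, and the on-shell Coleman–Weinberg term adds $(6m_W^4+3m_Z^4-12m_t^4)/(16\pi^2v^2)<0$.

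The two loudest benchmarks of Ref. [2] have $T_*\simeq41$ and $52$ GeV. For any $T_*\le71$ GeV, the right side of Eq. (14) exceeds $1.08$. **Such a transition, together with $|\delta_h|\le0.25$, requires $E<5.2$ TeV.**

The other GW parameters can be bounded without solving for the bounce. Let $\bar\delta=|\delta_h|+4a_4$. From Eq. (5),
$$V_{xx}/U_0=2-3\delta_h(y-4\tau)+\int_0^y(s-4\tau)R''''(y-s)\,ds+\tau xR'''',$$
$$\partial_\tau V_x/U_0=37+3\delta_h(x-3y)+3R''-xR''' .$$
For $\tau\le1/8$ one has $\int_0^y|s-4\tau|\,ds\le y/2$ and $|y-4\tau|\le y+4\tau x$. Also $|R''|\le12a_4y^2$ and $|R'''|\le24a_4y$. Hence
$$V_{xx}\ge U_0\big[2-3\bar\delta\,(y+4\tau x)\big],\qquad \partial_\tau V_x\ge U_0\,(37-9\bar\delta).\tag{15}$$

If $\bar\delta\le2/3$, then $V$ is strictly convex in $x$ for $\tau\le1/8$. For larger $\tau$ it is increasing, since $V_x\ge U_0(31\tau-3)$. Two minima never coexist, so a first-order transition needs
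$$|\delta_h|+\tfrac32\varepsilon>\tfrac23 .\tag{16}$$
**For $|\delta_h|\le0.25$ this requires $E<6.8$ TeV.** Barriers generated by gauge loops lie outside the approximation (13).

For $2/3<\bar\delta<37/9$, multiply the bounce equation by $h$ and integrate to get $S_3=\int d^3r\,(V-xV_x)$. The first inequality in Eq. (15) gives
$$V-xV_x=-\!\int_0^x\!sV_{xx}(s)\,ds\le U_0\Big[\tfrac12(3\bar\delta-2)x^2-\bar\delta(1-4\tau)x^3\Big]\le\frac{(3\bar\delta-2)^2\,U_0\,x}{16\,\bar\delta\,(1-4\tau)} .$$
The second gives $T\partial_TV\ge2\tau(37-9\bar\delta)U_0x$. Since the bounce is stationary, $dS_3/dT=\int d^3r\,\partial_TV$. The unknown integral $\int d^3r\,x$ cancels in the ratio, leaving
$$\frac{\beta}{H_*}\ge B\left[\frac{32\,\bar\delta\,(37-9\bar\delta)\,\tau_*(1-4\tau_*)}{(3\bar\delta-2)^2}-1\right].\tag{17}$$
In the trace convention, $\alpha\rho_{\rm rad}=-V(z,0)-\frac12\tau\,\partial_\tau V(z)$. The thermal term is negative by Eq. (15), so integrating $u'$ gives
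$$\alpha\le\big(1+\tfrac12|\delta_h|+a_4\big)\,U_0/\rho_{\rm rad}(T_*).\tag{18}$$

Table I evaluates Eqs. (14), (17) and (18). Its last two columns use the sound wave template of Refs. [2,17], with the efficiency and wall velocity bounded by one:
$$f_{\rm sw}\ge1.9\times10^{-5}\,{\rm Hz}\;\frac{\beta}{H_*}\,\frac{T_*}{100~{\rm GeV}},\qquad h^2\Omega_{\rm sw}\le2.65\times10^{-6}\,\alpha^2\,\frac{H_*}{\beta}.$$
The finite lifetime of the source [3] lowers the amplitude further.

| $E$ | $T_*$ above | $\alpha$ below | $\beta/H_*$ above | $f_{\rm sw}$ above | $h^2\Omega_{\rm sw}$ below |
|---|---|---|---|---|---|
| 5.5 TeV | 90 GeV | 0.069 | 910 | 0.015 Hz | $1.4\times10^{-11}$ |
| 6.0 TeV | 105 GeV | 0.036 | 4700 | 0.09 Hz | $8\times10^{-13}$ |
| 6.5 TeV | 113 GeV | 0.026 | 51000 | 1.0 Hz | $4\times10^{-14}$ |

TABLE I. Limits for every admissible potential with $|\delta_h|\le0.25$ and $T_*\le150$ GeV, for $B=140$ and $g_*=106.75$.

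Finally, for polynomial potentials one can work with $W_L$ and $Z_L$ scattering in our own vacuum alone. Let $R=\sum_{n=4}^{12}c_ny^n$, which includes all operators through dimension 24. Apply Eq. (2) at $h=v$ to the three Goldstone fields $\pi_a$, for which $y=-\pi^2/v^2$. Take $P=(\pi^2)^{n/2}$ for even $n$ and $P=\pi_a(\pi^2)^{(n-1)/2}$ for odd $n$. Since $\Delta_\pi^k(\pi^2)^k=(2k+1)!$, we find
$$|c_n|\le\frac{64\pi v^2}{m_h^2}\,\frac{(n+2)\,n!\,(n-1)!\,(n-2)!}{(2n+1)!}\,\xi^{2n-4},\tag{19}$$
where $n+2$ may be replaced by $n+1$ for even $n$. As a check, the same formula at $n=3$ gives $13.3~{\rm TeV}/\sqrt{|\delta_h|}$, compared with $13.4~{\rm TeV}/\sqrt{|\delta_h|}$ in Ref. [9].

At $E=8\pi v\simeq6.2$ TeV, the bounds on $n|c_n|$ for $n=4,5,6$ are $0.773$, $0.185$ and $0.049$. Each further step $n\to n+1$ multiplies the bound by less than $n/16$, so $\sum n|c_n|<1.05$. At $y=1$ and $\tau\le1/72$, one has $|Ly^{n-1}|=|1-3(n-1)\tau|\le1-6\tau$. Equation (14) therefore holds with $\varepsilon$ replaced by $\frac23\sum n|c_n|<0.70$. If these vacuum amplitudes are unitary up to 6.2 TeV, a transition with $T_*\le71$ GeV forces $\delta_h>0.38$.

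*Conclusion.—* The link between GW and collider signals of the EWPT extends to arbitrary smooth Higgs potentials. Its error falls as $E^{-4}$ when the nucleation temperature is matched, and as $E^{-6}$ when the strength is matched too. A GW signal from a transition below 71 GeV would imply either a trilinear shift above the CEPC sensitivity or a breakdown of this effective description below about 5 TeV.

These inequalities follow from Eqs. (2) and (4), and $E$ has the usual meaning of a tree-level estimate of the strong coupling scale. They do not cover derivative operators or new light fields, and they do not reduce the loop uncertainties of the reference calculation [4]. We have not computed the baryon asymmetry or the wall velocity. Extending the bounds to the Higgs kinetic term and to the CP-violating top coupling is the natural next step.
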